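\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lin}{Lin}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}
\title{Stable bundles and the affine monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic $K$-theory, $2$-vector bundles, rig categories, group completion}
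\subjclass[2020]{Primary 19D23, 55R65; Secondary 55P47}

\begin{abstract}
Baas, Dundas, Richter and Rognes proved that $|BGL(\R)|\simeq BGL(H\R)$
when the rig category $\R$ is a groupoid with faithful translations. Their
theorem identifies the $K$-theory of $2$-vector spaces with $K(ku)$. We give
a short proof that needs neither hypothesis on $\R$.

The homotopy fiber of the comparison map in rank $n$ is shown to be the
homotopy orbit space of the affine monoid acting on a space of weakly
invertible $2n\times 2n$-matrices over $\R$. Stabilization to rank $2n$
therefore factors through the homotopy orbits of $GL_{2n}(\R)$ acting on
itself, which form a contractible space.
\end{abstract}
\maketitle

\section{Introduction and main result}

A vector bundle is glued together by matrices of numbers, and a $2$-vector
bundle by matrices of vector spaces. Baas, Dundas and Rognes \cite{BDR}
introduced $2$-vector bundles as geometric cycles for the cohomology theory
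$K(ku)$, which resembles elliptic cohomology by the calculations of Ausoni
and Rognes \cite{AR,A}. Following a suggestion of B\"okstedt, they
conjectured that algebraic $K$-theory cannot distinguish a rig category from
its additive group completion.

Here a rig category $\R$ is a category with a sum and a product that obey,
up to coherent isomorphism, the laws of a ring without subtraction. Its
additive $K$-theory is a ring spectrum $H\R$ \cite{EM}. A square matrix over
$\R$ is \emph{weakly invertible} if its class is invertible over the ring
$\pi_0H\R$, the group completion of $\pi_0\R$. These matrices form monoidal
categories $GL_n(\R)$, with union $GL(\R)$ under block sum with $1$. The two
$K$-theory spaces to be compared are
\begin{align*}
\K(\R)&=\Omega B\Big(\coprod_{n\geq0}|BGL_n(\R)|\Big)
   \simeq\Z\times|BGL(\R)|^+,\\
K(H\R)&=\Omega B\Big(\coprod_{n\geq0}BGL_n(H\R)\Big)
   \simeq\Z\times BGL(H\R)^+,
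\end{align*}
where the descriptions on the right come from the group completion theorem
\cite{MS}, see \cite[Definition 3.12]{BDR}.

The conjecture was proved by Baas, Dundas, Richter and Rognes
\cite[Theorem 1.1]{BDRR2}, assuming that $\R$ is a groupoid and that all the
functors $X\oplus(-)$ are faithful. We give a simpler proof, in which these
assumptions play no part.

\begin{thm}\label{thm:main}
For every small topological rig category $\R$, the comparison map
$$|BGL(\R)|\longrightarrow BGL(H\R)$$
is a weak equivalence. Consequently $\K(\R)\simeq K(H\R)$.
\end{thm}

\begin{add}
For the rig category $\mathcal V$ of finite dimensional complex vector
spaces and isomorphisms we recover $|BGL(\mathcal V)|\simeq BGL(ku)$ and
$\K(\mathcal V)\simeq K(ku)$. For the rig category $\mathcal E$ of finite
sets and bijections we recover $\K(\mathcal E)\simeq A(*)$.
\end{add}

The proof in \cite{BDRR2} is the only earlier one that we know. It replaces
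$\R$ by the ring completed category constructed in \cite{BDRR1}, compares
this with a $2$-categorical form of the Grayson--Quillen construction, and
then contracts a one-sided bar construction by a chain of explicit
homotopies on a subdivision of a bisimplicial set. We keep two of its ideas:
the homotopy fiber should be killed by doubling the rank, and the reason
should be the identity
\begin{equation}\label{eq:identity}
\mat ab11=\mat 1b01\mat{a-b}001\mat 1011 .
\end{equation}
The new step is to let the monoid of affine transformations act on the
matrices on the left of \eqref{eq:identity}, and to recognize the homotopy
fiber as the orbit space. The contraction is then read off from a commutative
square. No ring completed category, subdivision or explicit homotopy is
needed, and we use no result from \cite{BDRR1} or \cite{BDRR2}.

\subsection{The shape of the argument}
Suppose first that $\R$ is an ordinary rig $R$, with ring completion $A$.
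(Commutative rigs were already considered in \cite[\S5]{BDR}.) Write
$G=GL_n(R)$ and $\bar G=GL_n(A)$, and let $G'$ and $\bar G'$ be their
analogues in rank $2n$. The homotopy fiber of $BG\to B\bar G$ is the homotopy
orbit space $\bar G_{hG}=B(*,G,\bar G)$. Consider the sets of block matrices
$$
P=\left\{\mat gx01\in G'\right\},\qquad
Y=\left\{\mat ab11\in G'\right\},\qquad
\bar Y=\left\{\mat ab11\in\bar G'\right\}.
$$
The \emph{affine monoid} $P$ acts on $Y$ and $\bar Y$ by left multiplication.
The inclusions and the map $j(h)=\smat h011$ give a commutative diagram
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
 & Y_{hP}\ar[r]\ar[d]_{\sim} & G'_{hG'}\simeq{*}\ar[d]\\
\bar G_{hG}\ar[r]^-{j}_-{\sim} & \bar Y_{hP}\ar[r] & \bar G'_{hG'}\,.
}}
\end{equation}
To see the two equivalences, take orbits in two stages: first for the
translations $M=(M_n(R),+)\subset P$, and then for the quotient $G$. A
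translation sends $(a,b)$ to $(x+a,x+b)$, and homotopy orbits for this action
are formal differences $a-b$. By \eqref{eq:identity} the differences that
occur are the invertible ones. So $Y_{hM}\simeq\bar Y_{hM}\simeq\bar G$, and
the equivalences follow.

The lower row of \eqref{eq:main} is stabilization followed by right
multiplication by the invertible matrix $\smat1011$. Thus stabilization is
null-homotopic on the homotopy fibers, and their colimit is contractible.

The proof in general is the same. The conditions on the bottom rows say that
$P$, $Y$ and $\bar Y$ consist of morphisms in slice categories, and this
description supplies all the coherence that is required.

\subsection{Plan}
Section~\ref{sec:matrices} constructs the comparison map from a functor that
group completes mapping spaces. Section~\ref{sec:bar} contains three
elementary facts about homotopy orbits. In Section~\ref{sec:contract} we
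set up \eqref{eq:main} for any such functor and deduce the theorem.

\smallskip
Topological categories are turned into simplicial objects in categories by
the singular functor, and $|-|$ is the realization of the degreewise nerve.
For spaces we use the language of $\infty$-categories \cite{HTT,HA}. Thus
monoids, actions and diagrams of spaces are homotopy coherent, and
``commutative monoid'' means $E_\infty$-space. We write $\cC(T,E)$ for a
mapping space. A map of commutative monoids $M\to\bar M$ is a \emph{group
completion} if it is initial among maps to group-like ones. By \cite{MS} it is
equivalent to ask that $\bar M$ be group-like and that
$H_*(M)[(\pi_0M)^{-1}]\to H_*(\bar M)$ be an isomorphism, so the property
depends only on the underlying map of $H$-spaces.

\section{Matrices and linear functors}\label{sec:matrices}

Both sides of Theorem~\ref{thm:main} are defined after replacing $\R$ by an
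equivalent strictly bimonoidal category, see \cite[Theorem 1.2]{Gu}, and we
assume this has been done. Writing the operations as sum and product, this
means that $+$ is permutative, the product is strictly associative and
unital, $0$ annihilates, $ac+bc=(a+b)c$, and there is a coherent natural
isomorphism $d\colon ab+ac\to a(b+c)$.

Recall how $H\R$ is defined. By \cite[Theorem 1.1]{EM}, small permutative
categories form a multicategory enriched in categories, and there is a
simplicially enriched multifunctor $H$ from it to symmetric spectra that is
equivalent to Segal's $K$-theory functor \cite{S}. In particular $H$ preserves
finite products up to stable equivalence, and the map
$|\M|\to\Omega^\infty H\M$ from the zeroth space is a group completion. In this
multicategory $\R$ is a monoid and the category $\R^n$ of columns is a right
$\R$-module. Hence $H\R$ is a ring spectrum and $H(\R^n)$ is a right
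$H\R$-module. The module maps we need are the following.

\begin{defn}
A \emph{linear functor} $f\colon\R^n\to\R^m$ is a strictly unital strong
symmetric monoidal functor, with structure isomorphism
$f_2(v,w)\colon f(v)+f(w)\to f(v+w)$, such that
\begin{enumerate}
\item $f(vr)=f(v)r$, on objects and on morphisms;
\item $f_2(vr,wr)=f_2(v,w)r$;
\item $f(d)\circ f_2(vr,vs)=d$ as maps $f(v)r+f(v)s\to f(v)(r+s)$.
\end{enumerate}
The category $\Lin(\R^n,\R^m)$ has these functors as objects. Its morphisms
are the monoidal transformations $\theta$ with $\theta_{vr}=\theta_vr$.
\end{defn}

If $\R$ is simplicial, then so is $\Lin(\R^n,\R^m)$ in the usual way: an object
or morphism in degree $k$ is a family of objects or morphisms of
$\Lin(\R_i^n,\R_i^m)$, indexed by the maps $[i]\to[k]$ and compatible with
the simplicial operators. The formulas in the next proof commute with these
operators, so they apply in each degree.

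\begin{lem}\label{lem:matrices}
The functor $X\mapsto X\cdot(-)$ from the category of $m\times n$-matrices
over $\R$ to $\Lin(\R^n,\R^m)$ is an equivalence. It respects block sums, and
for $m=n$ it is strong monoidal with respect to matrix multiplication and
composition.
\end{lem}

\begin{proof}
Left multiplication by an object of $\R$ and the sum $\R^2\to\R$ are linear,
by the coherence axioms for $d$. The functor $X\cdot(-)$ is assembled from
these and from projections, so it is linear too. Evaluation on the standard
basis $e_1,\dots,e_n$ recovers $X$. Conversely, let $f$ be linear and let $X$
have columns $f(e_j)$. Then (1) and $f_2$ give an isomorphism
$$
\theta_v\colon X\cdot v=\sum_jf(e_jv_j)\longrightarrow
f\Big(\sum_je_jv_j\Big)=f(v),
$$
natural in $v$ and $f$. It satisfies $\theta_{vr}=\theta_vr$ by (2). By (3), the
distributivity map $f(e_j)r+f(e_j)s\to f(e_j)(r+s)$ equals $f_2(e_jr,e_js)$,
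so $\theta$ is monoidal by the associativity and symmetry of $f_2$. This proves
the equivalence.

For $f=X\cdot(X'\cdot(-))$, the map $\theta_v$ is the associativity isomorphism
$(X\cdot X')\cdot v\to X\cdot(X'\cdot v)$ of matrix multiplication, and the
pentagon identity says that it makes our functor strong monoidal. Block sums
go to products of functors because $0$ is strict.
\end{proof}

An $\infty$-category $\cC$ is \emph{semiadditive} if it is pointed, has finite
products and coproducts, and the canonical maps between these are
equivalences. We denote both by $\oplus$. Finite product preserving functors
from such a category to spaces, and transformations between them, lift
uniquely to commutative monoids \cite[Corollary 2.5]{GGN}. In particular
$\cC(-,E)$ takes values in commutative monoids, and a sum preserving functor
$L\colon\cC\to\cD$ of semiadditive $\infty$-categories induces a natural map of
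commutative monoids $\cC(-,E)\to\cD(L-,LE)$.

\begin{defn}\label{def:local}
Such a functor $L$ is a \emph{local group completion} if all the maps
$\cC(T,E)\to\cD(LT,LE)$ are group completions. A morphism of $\cC$ is then
called \emph{weakly invertible} if $L$ takes it to an equivalence. Let $G(E)$ be
the monoid of weakly invertible endomorphisms of $E$, and let $\bar G(E)$ be
the group-like monoid of self-equivalences of $LE$.
\end{defn}

Now let $\cC$ be the $\infty$-category with objects $\R^n$, $n\geq0$, and
mapping spaces $|\Lin(\R^n,\R^m)|$. Let $\cD$ be the $\infty$-category of right
$H\R$-modules. Being an enriched multifunctor, $H$ gives a simplicial functor
on modules, and hence a functor $L\colon\cC\to\cD$. As usual, $GL_n(H\R)$ is
the monoid of self-equivalences of the free $H\R$-module of rank $n$.

\begin{prop}\label{prop:setup}
This functor $L$ is a local group completion. There are equivalences
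$$|BGL_n(\R)|\simeq BG(\R^n)\qquad\text{and}\qquad
BGL_n(H\R)\simeq B\bar G(\R^n),$$
compatible with stabilization.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:matrices}, the coordinate projections and inclusions make
$\R^n$ the product and the coproduct of $n$ copies of $\R$. So $\cC$ is
semiadditive, with fold map $+\colon\R^2\to\R$. Since $H$ preserves finite
products, $L$ preserves sums and $L(\R^n)$ is free of rank $n$. Group
completion commutes with finite products, so it remains to consider
$\cC(\R,\R)\to\cD(H\R,H\R)$. Evaluation at $1$ identifies this map of $H$-spaces
with the group completion $|\R|\to\Omega^\infty H\R$.

On components of endomorphisms of $\R^n$, the functor $L$ therefore induces
$M_n(\pi_0\R)\to M_n(\pi_0H\R)$, and the two meanings of ``weakly invertible''
agree. By Lemma~\ref{lem:matrices}, $G(\R^n)$ is the realization of a strict
monoidal category monoidally equivalent to $GL_n(\R)$, compatibly with block
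sums. Finally, the bar construction of a monoidal category is naturally
equivalent to the ordinary bar construction of such a strict model
\cite[Proposition 3.9]{BDR}.
\end{proof}

The comparison map of Theorem~\ref{thm:main} is the colimit of the maps
$BG(\R^n)\to B\bar G(\R^n)$ induced by $L$.

\section{Homotopy orbits}\label{sec:bar}

For a monoid $P$ and a left $P$-space $Z$ we write $Z_{hP}=B(*,P,Z)$. We use
freely that the two-sided bar construction is associative and unital
\cite[\S4.4]{HA}. For instance, $P_{hP}$ is contractible. The first lemma is
classical.

\begin{lem}\label{lem:fiber}
Let $G\to\bar G$ be a map of monoids with $\bar G$ group-like. The homotopy
fiber of $BG\to B\bar G$ is naturally equivalent to $\bar G_{hG}$.
\end{lem}

\begin{proof}
If $P$ acts on $Z$ by equivalences, then $Z\to Z_{hP}\to BP$ is a fiber sequence
\cite[Proposition 1.6]{S}. Comparing fibers, we see that $\bar G_{hG}\to BG$ is
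the pullback of $*\simeq\bar G_{h\bar G}\to B\bar G$.
\end{proof}

Next, orbits for a semidirect product of monoids can be taken in two stages.

\begin{lem}\label{lem:stages}
Let $\tau\colon M\to P$, $\sigma\colon G\to P$ and $\rho\colon P\to G$ be maps of
monoids. Assume that, as maps of monoids, $\rho\sigma$ is homotopic to the
identity and $\rho\tau$ to the trivial map, and that
$$M\times G\longrightarrow P,\qquad(x,g)\mapsto\tau(x)\sigma(g)$$
is an equivalence of spaces. Let $Z$ be a $P$-space.
\begin{enumerate}
\item If a $P$-map $Y\to Z$ induces an equivalence $Y_{hM}\to Z_{hM}$, then
$Y_{hP}\to Z_{hP}$ is an equivalence.
\item If $W\to Z$ is a $G$-map such that the composite $W\to Z\to Z_{hM}$ is an
equivalence, then $W_{hG}\to Z_{hP}$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The equivalence $M\times G\to P$ respects the left $M$-action and the right
$G$-action. Hence $\sigma$ induces an equivalence $G\to P_{hM}$. Since $\rho\tau$
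is trivial, $\rho$ induces a map of right $P$-spaces $P_{hM}\to G$. This is a
left inverse of the previous map, so it is an equivalence. We obtain
$$
Z_{hM}\simeq B(P_{hM},P,Z)\simeq B(G,P,Z)
\qquad\text{and}\qquad
Z_{hP}\simeq B(G,P,Z)_{hG},
$$
naturally in $Z$, and (1) follows.

For (2), extend $W\to Z$ to a $P$-map $B(P,G,W)\to Z$. As an $M$-space the source
is $M\times W$. So its $M$-orbits are $W$, its $P$-orbits are $W_{hG}$, and (1)
applies.
\end{proof}

\begin{lem}\label{lem:differences}
Let $M\to\bar M$ be a group completion of a commutative monoid, and let $M$ act
on $M\times M$ and on $\bar M\times\bar M$ by diagonal translation. Then the maps
$$
(M\times M)_{hM}\longrightarrow(\bar M\times\bar M)_{hM}\longleftarrow\bar M
$$
are equivalences, where the second is induced by $a\mapsto(a,0)$. The component
of $(a,b)$ corresponds to $a-b\in\pi_0\bar M$.
\end{lem}

\begin{proof}
Finite coproducts of commutative monoids are products, and geometric
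realizations are formed on underlying spaces \cite[\S\S3.2.3--3.2.4]{HA}. So
for a map $M\to N$ of commutative monoids, $N_{hM}=B(*,M,N)$ is its cofiber in
commutative monoids. Both cofibers in the statement are group-like, since
$(a,b)+(b,a)$ is diagonal and $\bar M\times\bar M$ is group-like. They are
therefore unchanged by group completion. Group completion is a left adjoint,
so it takes both to the cofiber of the diagonal $\bar M\to\bar M\times\bar M$, and
the map between them to the identity. The automorphism $(a,b)\mapsto(a-b,b)$
fixes the first summand and takes the diagonal to the second. Hence the first
summand maps by an equivalence to this cofiber, with inverse induced by $a-b$.
\end{proof}

\begin{rem}
This model for the group completion goes back to Quillen \cite{G} and Thomason
\cite[4.3.1]{T}. Its description as a cofiber is also the starting point of
\cite{BDRR1}, and Lehner \cite{L} treats it for $E_n$-monoids with $n\geq2$. The
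two hypotheses on $\R$ in \cite{BDRR2} ensure that $(M\times M)_{hM}$ is modeled
by Quillen's category $S^{-1}S$. We work with the orbit space itself.
\end{rem}

\section{Contracting the homotopy fiber}\label{sec:contract}

Let $L\colon\cC\to\cD$ be any local group completion, and fix an object $E$ of
$\cC$. Put
$$
G=G(E),\qquad\bar G=\bar G(E),\qquad
G'=G(E\oplus E),\qquad\bar G'=\bar G(E\oplus E).
$$
Let $M=\cC(E,E)$ and $\bar M=\cD(LE,LE)$, regarded as commutative monoids under
\emph{addition}. Composition makes $\pi_0\bar M$ a ring, and
$\bar G\subset\bar M$ is the union of the components that are units. We write
maps between sums as matrices acting on columns.

\subsection{The affine monoid}
The forgetful functor $\cC_{/E}\to\cC$ has a right adjoint $s$, which sends $V$
to the projection $V\oplus E\to E$. Consider the objects
$$
p=s(E)=\begin{bmatrix}0&1\end{bmatrix}\colon E\oplus E\to E
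\qquad\text{and}\qquad
\nabla=\begin{bmatrix}1&1\end{bmatrix}\colon E\oplus E\to E
$$
of $\cC_{/E}$. By adjunction, a map to $p$ is the same as its top row:
\begin{equation}\label{eq:row}
\cC_{/E}(t,p)\simeq\cC(T,E),\qquad\text{naturally in }t\colon T\to E.
\end{equation}
The same holds in $\cD_{/LE}$, and $L$ respects these adjunctions because it
preserves sums.

\begin{defn}
Let $P\subset\cC_{/E}(p,p)$ and $Y\subset\cC_{/E}(\nabla,p)$ be the components
whose underlying maps in $\cC$ are weakly invertible. Let
$\bar Y\subset\cD_{/LE}(L\nabla,Lp)$ be the space of equivalences. The monoid $P$
acts on $Y$ and, through $L$, on $\bar Y$ by composition, and $L\colon Y\to\bar Y$
is a $P$-map.
\end{defn}

Triangular matrices with $1$ on the diagonal are invertible over the ring
$\pi_0\bar M$. So \eqref{eq:row} and the identity
$\smat gx01=\smat1x01\smat g001$ identify $P$ with the space of pairs
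$(x,g)\in M\times G$. Likewise, \eqref{eq:row} and \eqref{eq:identity} identify
$Y\subset M\times M$ and $\bar Y\subset\bar M\times\bar M$ with the components
of those pairs $(a,b)$ for which $a-b$ is a unit of $\pi_0\bar M$.

\begin{lem}\label{lem:affine}
There are maps of monoids $\tau\colon M\to P$, $\sigma\colon G\to P$ and
$\rho\colon P\to G$, given on underlying spaces by
$$
\tau(x)=\mat1x01,\qquad\sigma(g)=\mat g001,\qquad\rho\mat gx01=g,
$$
that satisfy the assumptions of Lemma~\ref{lem:stages}. For the actions
through $\tau$, the $M$-map
$$L\colon\cC_{/E}(\nabla,p)\longrightarrow\cD_{/LE}(L\nabla,Lp)$$
is equivalent to $M\times M\to\bar M\times\bar M$ with the diagonal translation
actions.
\end{lem}

\begin{proof}
The map $\sigma$ is induced by the functor $s$. Let
$z\colon\cC\simeq\cC_{/0}\to\cC_{/E}$ be the functor sending $T$ to the zero map
$T\to E$. Endomorphisms of $p$ act on $\cC_{/E}(z-,p)\simeq\cC(-,E)$, and by the
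Yoneda lemma this defines $\rho$. The equivalence
$\cC_{/E}(z-,sV)\simeq\cC(-,V)$ is natural in $V$, so $\rho\sigma\simeq\id$.

For $t\colon T\to E$, precomposition is a map of commutative monoids
$t^*\colon M\to\cC(T,E)$, natural in $t$. Thus $M$ acts on the functor
\eqref{eq:row} by the translations $f\mapsto xt+f$. By the Yoneda lemma this is
an action of $M$ on $p$, which defines $\tau$. Translating the top row of $\id_p$
gives the stated matrix. On the objects $zT$, the map $t^*$ factors naturally
through $\cC(0,E)\simeq*$, so there the action is trivial. In other words
$\rho\tau$ is trivial. The map $(x,g)\mapsto\tau(x)\sigma(g)$ is the equivalence
$M\times G\simeq P$ noted above.

In the same way $M$ acts on $Lp$ by translations, through $M\to\bar M$. Since
$\cC(-,E)\to\cD(L-,LE)$ is a natural map of commutative monoids, the
transformation
\begin{equation}\label{eq:L}
L\colon\cC_{/E}(-,p)\longrightarrow\cD_{/LE}(L-,Lp)
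\end{equation}
is equivariant for translations. Transformations
$\cC_{/E}(-,p)\to\cD_{/LE}(L-,q)$ correspond by the Yoneda lemma to maps
$Lp\to q$, naturally in $p$ and $q$. So \eqref{eq:L} corresponds to an
equivariant map from $Lp$ with the action $L\tau$ to $Lp$ with the translation
action, whose underlying map is the identity. This identifies \eqref{eq:L} for
the actions through $\tau$ with \eqref{eq:L} for the translation actions. Now
evaluate at $\nabla$, and note that $\nabla^*\colon M\to M\times M$ is the
diagonal.
\end{proof}

\subsection{The null-homotopy}

\begin{prop}\label{prop:null}
The stabilization map $\bar G_{hG}\to\bar G'_{hG'}$, induced by $(-)\oplus E$ and
$(-)\oplus LE$, is null-homotopic.
\end{prop}

\begin{proof}
Forgetting the maps to $E$ and $LE$ gives a map of monoids $P\to G'$ and
$P$-maps $Y\to G'$ and $\bar Y\to\bar G'$ that commute with $L$. On homotopy
orbits we get the square in \eqref{eq:main}.

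Let $e=\smat1011$, an equivalence $L\nabla\to Lp$ in $\cD_{/LE}$, and define
$$
j\colon\bar G\longrightarrow\bar Y,\qquad
j(h)=(h\oplus\id_{LE})\circ e=\mat h011 .
$$
Precomposition commutes with postcomposition, so $j$ is a $G$-map, where $G$
acts on $\bar Y$ through $\sigma$. For the same reason precomposition with $e$ is
a self-equivalence of the $G'$-space $\bar G'$. By construction, the composite
\begin{equation}\label{eq:lower}
\bar G_{hG}\overset{j}{\longrightarrow}\bar Y_{hP}\longrightarrow\bar G'_{hG'}
\end{equation}
is stabilization followed by the induced self-equivalence of $\bar G'_{hG'}$. It
suffices to show that \eqref{eq:lower} is null-homotopic.

Translation does not change the class $a-b\in\pi_0\bar M$. We may therefore
restrict the equivalences of Lemma~\ref{lem:differences} to the components
where this class is a unit. By Lemma~\ref{lem:affine}, the result is a pair of
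equivalences
$$
Y_{hM}\overset{L}{\longrightarrow}\bar Y_{hM}\overset{j}{\longleftarrow}\bar G .
$$
By the two parts of Lemma~\ref{lem:stages}, the maps
$$
Y_{hP}\overset{L}{\longrightarrow}\bar Y_{hP}\overset{j}{\longleftarrow}\bar G_{hG}
$$
are equivalences as well. Diagram \eqref{eq:main} now shows that
\eqref{eq:lower} factors, up to homotopy, through the contractible space
$G'_{hG'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_n$ be the homotopy fiber of $|BGL_n(\R)|\to BGL_n(H\R)$. By
Proposition~\ref{prop:setup} and Lemma~\ref{lem:fiber}, the stabilization map
$F_n\to F_{2n}$ is the map of Proposition~\ref{prop:null} for $E=\R^n$, so it is
null-homotopic. Homotopy fibers commute with sequential homotopy colimits.
Hence the homotopy fiber of $|BGL(\R)|\to BGL(H\R)$ is the homotopy colimit of
the null-homotopic maps
$$F_1\longrightarrow F_2\longrightarrow F_4\longrightarrow F_8\longrightarrow\cdots,$$
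and is contractible. As $BGL(H\R)$ is connected, the comparison map is a weak
equivalence. Applying $\Z\times(-)^+$ gives $\K(\R)\simeq K(H\R)$.
\end{proof}

\end{document}
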